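\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bp}{{\mathbb P}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bigo}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\nef}{Nef}
\DeclareMathOperator{\amp}{Amp}
\DeclareMathOperator{\mov}{Mov}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\bigc}{Big}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Cone Conjecture on the rational boundary\\ for Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
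\maketitle

\begin{abstract}
We study divisors on Calabi--Yau varieties of any dimension by means of Wronskians. We prove that every rational class in the closed movable cone is semiample on a minimal model, and that the Morrison--Kawamata Cone Conjecture holds on the face of every fibration. We also show that a bound on a Seshadri constant can replace a bound on the degree in birational boundedness.
\end{abstract}

\section*{Introduction}

If $X$ is a Calabi--Yau manifold, the Cone Conjecture of Morrison~\cite{Mo} and Kawamata~\cite{Ka} predicts that $\aut(X)$ acts on the nef cone, and $\bir(X)$ on the movable cone, with rational polyhedral fundamental domains. Morrison includes the rational boundary points in these cones, and Kawamata the effective ones. Szendr\H oi~\cite{Sz} proved a consequence for threefolds: polarizations of bounded degree form finitely many orbits. This is now known in every dimension, by work of Birkar~\cite{Bi} and Serebrennikov~\cite{Se}. Such results do not reach the boundary of the cones, because the degree is in general unbounded near it.

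This paper settles what happens at each rational boundary point, in every dimension. Section~1 collects known results. Section~2 applies instability theory to the Wronskian of a linear system. Sections~3 and~4 contain two estimates on multiplicities. The main results are in Section~5, and they include the following.

\medskip
\noindent{\bf Theorem} {\it Let $X$ be a simply connected Calabi--Yau manifold of dimension $n$.
\begin{enumerate}
\item Every rational class in the closed movable cone is semiample on a minimal model of $X$. In particular, if it is neither zero nor big, it comes from a fibration.
\item Let $\Phi$ be the cone of effective divisors that are vertical for a fibration of $X$ or of a minimal model. The Cone Conjecture holds on $\Phi$, in its effective, movable and nef forms.
\item If $X$ has a big divisor with Seshadri constant at most $\kappa$ at a very general point, then it has a big divisor of volume at most $\big((n+1)(\kappa+n^2)\big)^n$.
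\end{enumerate}}

We do not prove the whole conjecture. Corollary~\ref{criterion} reduces it, for the big cone, to a bound on Seshadri constants. A proof for threefolds has been proposed by Li (see \cite[\S 6]{JS}), and we do not use it. Parts 1 and 2 depend on two recent results: the existence of good minimal models \cite{O1,HJL}, and Xu's Cone Conjecture for rationally connected pairs \cite{Xu}. Part 3 depends on neither.

\medskip
\noindent{\bf Conventions}\quad We work over $\bc$. A {\it Calabi--Yau variety} is a projective $\bq$-factorial terminal variety $X$ of dimension $n\ge2$, with $K_X\sim0$ and $H^1(X,\bigo_X)=0$, such that no subsheaf of the reflexive cotangent sheaf $\Omega_X$ of rank strictly between $0$ and $n$ has pseudoeffective determinant. The last condition holds when $\Omega_X$ is stable. So the definition covers simply connected Calabi--Yau manifolds, irreducible symplectic manifolds, and all their minimal models.

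We write $\Lambda\subset N^1(X)_\br$ for the lattice of Weil divisor classes; $\bir(X)$ acts on it. The cones $\amp$ and $\bigc$ are open, $\nef$ and $\mov$ are closed, and $\eff$ is spanned by the effective divisors. For a convex cone $C$, the cone spanned by the rational points of $\overline C$ is $C^+$. A class is {\it movable} if it lies in $\mov$. A divisor is {\it mobile} if its linear system is nonempty and has no fixed part. We write $A\preceq B$ when $B-A$ is pseudoeffective. A {\it fibration} is a surjective morphism $X\to T$ with connected fibres, where $T$ is normal and projective and $0<\dim T<n$.

\section{Minimal models and cones}

We begin with four theorems that will be used throughout.

\begin{theorem}[\cite{O1}, \cite{HJL}]\label{gmm}
A log canonical pair, projective over a quasi-projective base, has a good minimal model over the base if its log canonical divisor is relatively pseudoeffective.
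\end{theorem}

We apply this to $(X,\eta D)$, where $X$ is terminal with $K_X\equiv0$, $D$ is effective, and $\eta$ is small. If $D$ is movable, it becomes semiample on a minimal model of $X$. If $\kappa(D)=0$, it has numerical dimension zero. Moreover, by \cite[Theorem 3.4]{SC}, a rational polyhedral subcone of $\eff(X)$ meets the ample cones of only finitely many marked minimal models, and its intersections with $\nef(X)$ and $\mov(X)$ are rational polyhedral.

\begin{theorem}[Birkar {\cite[Corollaries 1.2, 1.6]{Bi}}]\label{birkar}\mbox{}
\begin{enumerate}
\item Let $N$ be a big integral divisor on a smooth projective $d$-fold $W$. If $K_W$ and $N-K_W$ are pseudoeffective, then $|mN|$ is birational for some $m=m(d)$. In particular $\vol(N)\ge m^{-d}$.
\item The projective canonical $d$-folds $Y$ with $K_Y\sim0$ that carry an ample $\bq$-Cartier Weil divisor $L$ of volume at most $v$ form a bounded family.
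\end{enumerate}
\end{theorem}

In the second statement the Cartier index of $L$ is bounded as well \cite{HJ}. By effective base point freeness, a multiple of $L$ depending only on $d$ and $v$ is very ample.

\begin{theorem}[Campana--P\u aun {\cite[Theorems 1.2, 1.3]{CP}}]\label{cp}
If $W$ is smooth and projective and $K_W$ is pseudoeffective, then every torsion-free quotient of a tensor power of $\Omega_W$ has pseudoeffective determinant.
\end{theorem}

\begin{theorem}[Looijenga {\cite[4.1, 4.14]{Lo}}]\label{loo}
Let a linear group $G$ preserve a lattice and an open convex cone $C$ containing no line. Suppose that $C\subset G\Pi$ for a rational polyhedral cone $\Pi\subset C^+$. Then $G\Pi=C^+$, and $G$ has a rational polyhedral fundamental domain on $C^+$. The hypothesis holds for $C$ if and only if it holds for the open dual cone.
\end{theorem}

The next lemma deals with classes that come from the base of a fibration.

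\begin{lemma}\label{descent}
Let $f:X\to T$ be a fibration of a Calabi--Yau variety. Let $\psi$ be a pseudoeffective $\bq$-divisor whose restriction to a general fibre has numerical dimension zero. Then $\psi$ is $\bq$-linearly equivalent to an effective divisor.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{Le}, there is a birational model $f':X'\to T'$ of $f$ on which the pullback of $\psi$ and some $f'^*D'$ have numerically equivalent positive parts, in the sense of Nakayama. The negative part of $f'^*D'$ is vertical. So $\psi$ is numerically the sum of an effective and a vertical $\br$-divisor. Since $\psi$ is rational and $H^1(X,\bigo_X)=0$, we get $\psi+f^*A\sim_\bq D\ge0$ for a sufficiently ample $A$.

Let $X\dashrightarrow X_1\to T_1$ be a good minimal model of $D$ over $T$, followed by its relative ample model. Then $T_1\to T$ is birational, and the transform of $\psi$ on $X_1$ is the pullback of a pseudoeffective $\bq$-divisor $\beta$ on $T_1$. It is enough to show that $\beta$ is numerically effective.

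By \cite[Theorem 4.1]{Am}, $T_1$ carries a klt pair with numerically trivial log canonical class. It is also rationally connected. Otherwise its maximal rationally connected quotient would have positive dimension and pseudoeffective canonical class. The cotangent sheaf of that quotient would give a subsheaf of $\Omega_X$ of the kind excluded by our conventions.

The movable Cone Conjecture therefore holds for a small $\bq$-factorialization of this pair, by \cite[Theorem 1.3]{Xu}. Given Theorem~\ref{gmm}, it implies that the effective cone has a rational polyhedral fundamental domain \cite{GLSW}. Hence $\eff=\bigc^+$ there, by Theorem~\ref{loo}, and this cone contains $\beta$.
\end{proof}

We also need an elementary fact, of the kind that underlies \cite[\S2]{Lo}.

\begin{lemma}\label{lattice}
If $U\subset\br^d$ is open, convex and contains $0$, then the cone spanned by $U\cap\bz^d$ is rational polyhedral.
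\end{lemma}

\begin{proof}
We use induction on $d$. If the claim fails, choose $u_i\in U\cap\bz^d$ outside the cone spanned by the points of $U\cap\bz^d$ of norm at most $i$. We may assume $u_i/|u_i|\to\delta$. Then $U+\br_{\ge0}\delta=U$. Let $V$ be the smallest rational subspace containing $\delta$.

By Kronecker's theorem, every tail of the ray $\br_{\ge0}\delta$ is dense in $V/(V\cap\bz^d)$. This has two consequences. First, finitely many lattice points of $U\cap V$ span a cone $C_0$ which is a neighbourhood of $\delta$ in $V$. Second, every lattice point in the image of $U$ in $\br^d/V$ lifts to a lattice point of $U$.

By induction, the cone spanned by the lattice points of that image has finitely many generators. Lift them to $u'_j\in U\cap\bz^d$. The image of $u_i$ has norm $o(|u_i|)$, so we can write $u_i=\sum_j c_{ij}u'_j+v_i$ with $v_i\in V$ and $0\le c_{ij}=o(|u_i|)$. Then $v_i/|u_i|\to\delta$, so $v_i\in C_0$ for large $i$. This contradicts the choice of $u_i$.
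\end{proof}

\section{The Wronskian}

Let $L$ be a big divisor on a normal projective $n$-fold $X$. Put $V=H^0(X,mL)$ and $N=\dim V$. At a smooth point $x$, the leading forms of the sections of order $j$ span a subspace
\[
\gr_jV\subset\sym^j\Omega_x\otimes\bigo(mL)_x.
\]
For very general $x$, define the {\it width} and the {\it Seshadri constant} by
\begin{align*}
w(L)&=\sup\{j/m:\ \gr_jV\ne0\},\\
\eps(L)&=\sup\{j/m:\ \gr_jV\text{ has no base point in }\bp(T_x)\}.
\end{align*}
Both are homogeneous in $L$ and nondecreasing for $\preceq$. If $L$ is nef, $\eps(L)$ is the usual Seshadri constant at a very general point. If $C$ is a general member of a covering family of curves in the smooth locus, then $\eps(L)\le L\cdot C$.

For general $x$, the space $\bigoplus_j\gr_jV$ is closed under partial derivatives. Indeed, a section of order $j$ at $x$, with leading form $\varphi$, extends to a family of sections $s_y$ of order at least $j$ at the nearby points $y$. The section $\partial s_y/\partial y_i|_{y=x}$ has order at least $j-1$ at $x$, and its term of that degree is $-\partial_i\varphi$.

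Put $a_j=\dim\gr_jV$ at a general point, and $M=\sum ja_j$. Thus $M\le Nm\,w(L)$. Map $V$ to a bundle of jets of high order and take the $N$-th exterior power. The target is filtered by subbundles according to total order. The leading term for this filtration is a nonzero section
\[
{\mathcal W}\in H^0\big(X_{\rm reg},\,\Omega^{\otimes M}\otimes\bigo(NmL)\big),
\]
which we call the {\it Wronskian}. At a general point it is the Pl\"ucker vector of $\bigoplus\gr_jV$, regarded as an element of $\bigotimes_j\bigwedge^{a_j}\sym^j\Omega\subset\Omega^{\otimes M}$. In local coordinates its components are constant multiples of minors
\begin{equation}\label{minor}
\det(\partial^{\alpha_i}s_l)_{1\le i,l\le N},\qquad \textstyle\sum_i|\alpha_i|=M,
\end{equation}
where $s_1,\dots,s_N$ is any basis of $V$.

The following inequality is the source of our finiteness statements. Its proof applies to ${\mathcal W}$ Bogomolov's method of unstable tensors \cite{Bo}, in the form given by Ramanan and Ramanathan \cite{RR}.

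\begin{theorem}\label{split}
Let $L$ be a big divisor on a Calabi--Yau variety $X$, and let $b>0$. If
\[
\vol(L)^{1/n}>(n+1)\big(\eps(L)+n^2b\big),
\]
then $bK\preceq L$ for some nonzero pseudoeffective class $K\in\Lambda$.
\end{theorem}

\begin{proof}
We work at the geometric generic point of $X$. Put $\eps=\eps(L)$ and $s=\lfloor m\eps\rfloor+1$. The system $\gr_sV$ has a base point. Choose a basis $z_1,\dots,z_n$ of $\Omega$ in which this point is $(1:0:\dots:0)$.

For $j\ge s$, all derivatives of order $j-s$ of a form in $\gr_jV$ lie in $\gr_sV$, so they vanish at this point. Hence every form in every $\gr_jV$ has degree at most $m\eps$ in $z_1$. Every weight $\mu\in\bz^n$ occurring in ${\mathcal W}$ for this basis therefore satisfies
\[
\textstyle\sum\mu_i=M,\qquad \mu_1\le Nm\eps.
\]
Put $\theta=M/n-Nm\eps$. Since $a_j\le\binom{j+n-1}{n-1}$ and $N\sim\vol(L)m^n/n!$, we have
\[
\liminf_m \frac{M}{Nm}\ge\frac n{n+1}\vol(L)^{1/n}.
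\]
So we may fix $m$ with $\theta>Nm\,n^2b$.

For each basis of $\Omega$, take the point nearest to the origin in the convex hull of the weights of ${\mathcal W}$. Let $\beta\in\bq^n$ be such a point of largest norm. The basis above shows that $\beta$ has distance at least $\theta$ from $(M/n,\dots,M/n)$. If $\beta_0<\dots<\beta_l$ are the distinct coordinates of $\beta$, it follows that
\begin{equation}\label{jump}
\beta_i-\beta_{i-1}\ge\theta/n^2>Nmb\quad\text{for some }i.
\end{equation}

Let $\Omega=F_0\supset F_1\supset\dots\supset F_{l+1}=0$ be the corresponding flag, with weight $\beta_i$ on $F_i/F_{i+1}$. By Kempf's uniqueness theorem \cite{Ke} it is defined over $\bc(X)$. So it extends to a flag of subbundles outside a set of codimension two. It filters $\Omega^{\otimes M}$, and ${\mathcal W}$ has a regular leading term $\overline{\mathcal W}$ for this filtration.

By \cite[Proposition 1.12]{RR}, there is a homogeneous polynomial of some degree $e>0$ which does not vanish on $\overline{\mathcal W}$ and is semi-invariant under the Levi group of the flag, with character $e\beta$. Its value on $\overline{\mathcal W}$ is a nonzero section of
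\[
e\Big(NmL+\sum_{i=0}^l\beta_i\det(F_i/F_{i+1})\Big)\sim
e\Big(NmL-\sum_{i=1}^l(\beta_i-\beta_{i-1})K_i\Big).
\]
Here $K_i=\det(\Omega/F_i)\sim-\det F_i$, and we have used $K_X\sim0$.

Each $K_i$ is pseudoeffective, by Theorem~\ref{cp} on a resolution. None is numerically trivial, since $\det F_i$ is not pseudoeffective. Now (\ref{jump}) gives the theorem.
\end{proof}

Call a big class $L\in\Lambda$ {\it $b$-reduced} if there is no nonzero pseudoeffective $K\in\Lambda$ with $bK\preceq L$.

\begin{propos}\label{finite}
Let $X$ be a Calabi--Yau variety, and fix $b$ and $\kappa$. The $b$-reduced classes $L$ with $\eps(L)\le\kappa$ form finitely many $\bir(X)$-orbits.
\end{propos}

\begin{proof}
Their volumes are bounded, by Theorem~\ref{split}. Let $(Y,L_Y)$ be the ample model of $L$ \cite{BCHM}. By Theorem~\ref{birkar}, a fixed multiple of $L_Y$ embeds $Y$ with bounded degree.

By \cite[Proposition 2.9]{Xu} and Noetherian induction, we can choose $\bq$-factorial terminalizations $\pi:Y'\to Y$ in a bounded family. Let $A$ be a polarization of that family. Then $\pi^*L_Y$ and the exceptional divisor of $\pi$ have bounded $A$-degree. The variety $Y'$ is isomorphic to $X$ in codimension one, and on it $L=\pi^*L_Y+\sum e_jE_j$ with $0\le e_j<b$. So $L$ has bounded $A$-degree.

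By Serebrennikov's theorem \cite{Se}, in the form \cite[Theorem 2.8]{Xu}, the members of a bounded family that are isomorphic to $X$ in codimension one are covered by finitely many connected base changes over which the family is a product. So there are only finitely many pairs $(Y',[A])$ up to isomorphism. Each carries finitely many integral pseudoeffective classes of bounded degree.
\end{proof}

\section{Linear systems of large width}

A divisor whose width is large compared with its volume determines a rational map with small fibres. The argument goes back to Ein, K\"uchle and Lazarsfeld \cite{EKL} and to Hwang and Keum \cite{HK}.

\begin{lemma}\label{gap}
Let $Y$ be a normal projective $d$-fold with $K_Y+\Delta\sim_\bq0$ for some $\Delta\ge0$. Let $P$ be an ample $\bq$-divisor of width $w$, and put $c=2^{-d-2}$. Suppose that $P^d<(cw)^d$. Then there is a rational map $g:Y\dashrightarrow B$ such that the closure $\Gamma$ of a general fibre is irreducible of dimension $r$, with $0<r<d$, and the following hold.
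\begin{enumerate}
\item For some fixed $m$, a member of $|mP|$ has multiplicity at least $cmw$ along $\Gamma$.
\item $P^r\cdot\Gamma\le(cw)^{r-d}P^d$.
\item On the normalization $\Gamma^\nu$, the divisor $\frac d{cw}P-K_{\Gamma^\nu}$ is $\bq$-linearly equivalent to an effective divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m$ large, such that $mP$ is very ample and has a section of order at least $mw/2$ at a general point $x$. Put $s_0=\lceil cmw\rceil$. For $s_0\le s\le 2^ds_0$, let $B_s(x)\ne Y$ be the base locus of the sections of order at least $s$ at $x$. Let $r(s)$ be its dimension at $x$.

If $r(s)=0$, B\'ezout's theorem gives $s^d\le(mP)^d$, contrary to the hypothesis. So $r(s)$ is nondecreasing with values in $\{1,\dots,d-1\}$, and $r(s)=r(2s)=r$ for some $s$. Let $\Gamma$ be an $r$-dimensional component of $B_s(x)$ through $x$. It is also a component of $B_{2s}(x)$.

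Every section of order at least $2s$ at $x$ has multiplicity at least $s$ along $\Gamma$. Otherwise, differentiating with respect to $x$ as in \cite[Proposition 2.3]{EKL} would give a section of order at least $s$ at $x$ which does not vanish on $\Gamma$. This proves 1, and B\'ezout's theorem gives 2.

It also shows that $B_s(y)\subset B_{2s}(x)$ for general $y\in\Gamma$. Near $y$ the right side is $\Gamma$, and the left side has dimension $r$. So $\Gamma$ is the only component of $B_s(y)$ through $y$. Sending a general point to the Chow point of this component defines $g$.

At the generic point of $\Gamma$, the sections of order at least $2s$ at $x$ generate an ideal which is primary to the maximal ideal and has log canonical threshold at most $(d-r)/s$. Averaging general members, we obtain $\Theta\sim_\bq\lambda P$ with $\lambda<d/(cw)$, such that $\Gamma$ is the only log canonical centre of $(Y,\Delta+\Theta)$ at its generic point. Tie-breaking and Kawamata's subadjunction theorem \cite[8.6.1, 8.7.1]{Ko} show that $(\lambda+\eta)P|_{\Gamma^\nu}-K_{\Gamma^\nu}$ is $\bq$-effective for every rational $\eta>0$. This proves 3.
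\end{proof}

For the rest of this section and the next, fix a Calabi--Yau variety $X$, an ample Cartier divisor $H$, and a movable Cartier divisor $\psi$. Subscripts $1$ and $2$ on a divisor denote its pullbacks from the two factors of $X\times X$. Put
\[
Z=\bp\big(\bigo\oplus\bigo(\psi_1-\psi_2)\big)\longrightarrow X\times X.
\]
This variety is terminal. It is $\bq$-factorial, because ${\rm Cl}(X\times X)={\rm Cl}(X)^2$. If $\partial$ is the sum of the two natural sections, then $K_Z+\partial\sim0$. For an integer $k\ge1$, put
\[
P=H+2k\psi,\qquad v=\vol(P),\qquad Q=P_1+P_2+k\partial.
\]
Then
\begin{equation}\label{sections}
H^0(Z,mQ)=\bigoplus_{|a|\le km}H^0(X,mP+a\psi)\otimes H^0(X,mP-a\psi).
\end{equation}
For $|t|\le k$ we have $P/2\preceq P+t\psi\preceq 3P/2$. So
\begin{equation}\label{volQ}
\vol(Q)\asymp kv^2,
\end{equation}
with constants depending only on $n$.

\begin{propos}\label{exact}
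Let $(U,D,L)$ be either $(X,\psi,P)$ or $(Z,\partial,Q)$, and put $d=\dim U$. Suppose that $\vol(L)/w(L)^d\to0$ along a sequence of values of $k$. For large $k$ in this sequence, apply Lemma~\ref{gap} to the ample model of $L$. Let $G$ be the mobile divisor on $U$ obtained from a general very ample divisor on $B$. Then either $\Gamma$ is uniruled, or $G+D$ is not big.
\end{propos}

\begin{proof}
When $U=X$ we set $\partial=0$, so that $\partial\preceq D$ in both cases.

First we construct a model on which $L$ is nef. The sum of a movable and an ample divisor has stable base locus of codimension at least two. This applies to $P$. By (\ref{sections}), it also shows that the stable base loci of $Q$ and $Q+\partial$ lie over a subset of codimension two in $X\times X$.

Take an effective $D'\sim_\bq L+\partial$ containing no component of $\partial$. For small $\eta$, the pair $(U,(1-\eta)\partial+\eta D')$ is klt, with log canonical class $\eta L$. By \cite{BCHM}, $L$ becomes semiample on a $\bq$-factorial small modification $U'$ of $U$. This modification is an isomorphism away from the stable base locus. We use the same letters for divisors on $U$ and on $U'$.

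Let $q:W\to U'$ be a resolution which maps to $U$ and to $B$. Let $K_W$ be the divisor of the volume form of $U$ with simple poles along $\partial$. We claim that the exceptional divisor
\[
R=K_W+q^*\partial
\]
has coefficient at least $1$ on every $q$-exceptional prime divisor $E$. For $U=X$, this holds because $X$ is terminal and $K_X\sim0$. For $U=Z$ there are two cases. If the centre of $E$ maps onto a divisor of $X\times X$, then $U'$ and $Z$ agree at its generic point and are smooth there, so the claim holds. Otherwise $E$ restricts to a multiple of an exceptional valuation over the terminal variety $X\times X$. Our form is locally the volume form of $X\times X$ times $du/u$, where $u$ is a fibre coordinate. So it vanishes along $E$, and the claim holds again.

Let $F$ be a very general fibre of $W\to B$. It is a resolution of $\Gamma$. Suppose that $F$ is not uniruled, so that $K_F$ is pseudoeffective, and that $G+D$ is big. Put
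\[
N=\big(K_W+\lceil q^*D\rceil\big)|_F.
\]
The rounding error is at most $R$, and $R\preceq K_W+q^*D$. Hence
\[
K_F+q^*D|_F\ \preceq\ N\ \preceq\ 2\,(K_F+q^*D|_F).
\]
The divisor $q^*G|_F$ is equivalent to one supported on $R|_F$. The left side above dominates both $R|_F$ and $q^*D|_F$. So a multiple of $N$ dominates the big divisor $q^*(G+D)|_F$. By Theorem~\ref{birkar}, $\vol(N)$ has a positive lower bound independent of $k$.

On the other hand, $kD\preceq L$ and $w=w(L)=O(k)$. Thus $D\preceq(C/w)L$ on $U'$, with $C$ independent of $k$. We push sections forward to $\Gamma^\nu$ and use parts 3 and 2 of Lemma~\ref{gap}. This gives
\[
\vol(N)\le C'w^{-r}\,L^r\cdot\Gamma\le C''\vol(L)/w^d,
\]
where the intersection number is taken on the ample model. The right side tends to zero, a contradiction.
\end{proof}

\section{The diagonal}

We keep the notation of Section~3 and bound the widths from below. The idea of comparing jets on a projective bundle over $X\times X$ with multiplicities along the diagonal comes from OpenAI's proof of nonvanishing for the canonical class \cite{O1}; see also \cite{HJL}.

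\begin{lemma}\label{tensors}
\mbox{}
\begin{enumerate}
\item For fixed $k$, as $m\to\infty$ and uniformly in $l$,
\[
h^0\big(X_{\rm reg},\sym^l\Omega\otimes\bigo(2mP)\big)\le(l+1)^{n-1}(2m)^nv\,(1+o(1)).
\]
\item If $L$ is big, a nonzero section of $\Omega^{\otimes M}\otimes\bigo(L)$ on $X_{\rm reg}$ has order at most $w(L)+(n-1)M$ at a very general point.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, pass to the ample model $Y$ of $P$. Let $C\subset Y_{\rm reg}$ be cut out by $n-1$ general members of $|eP|$, for a fixed large and divisible $e$. By Miyaoka's generic semipositivity theorem \cite{Mi}, $\Omega_Y|_C$ is nef. It has degree zero, so all its symmetric powers are semistable of degree zero.

Filtering by the orders of vanishing along the flag that defines $C$, we bound the dimension in question by
\[
\sum_{i\in\bz_{\ge0}^{n-1}}h^0\big(C,\sym^l\Omega_Y\otimes\bigo((2m-e|i|)P)\big).
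\]
At most $(2m/e+1)^{n-1}$ terms are nonzero. Each is at most $(l+1)^{n-1}(2me^{n-1}v+1)$. This proves 1.

For the second part, let the section have order $\mu$ at $y$. Let $W$ be a resolution of $X$ blown up at $y$, with exceptional divisor $E$ over $y$. Dualizing the section gives a nonzero map
\[
T_W^{\otimes M}\longrightarrow\bigo_W(L+E'-\mu E),
\]
where $E'$ lies over the singular locus of $X$. Now $T_W\otimes K_W=\bigwedge^{n-1}\Omega_W$ is a direct summand of $\Omega_W^{\otimes(n-1)}$. By Theorem~\ref{cp}, $L+E'-\mu E+MK_W$ is pseudoeffective. Its image on the blow-up of $X$ at $y$ is $L-(\mu-(n-1)M)E$. Since $L$ is big, $\mu-(n-1)M\le w(L)$.
\end{proof}

\begin{propos}\label{diagonal}
There is a constant $C$, depending only on $n$, such that for all $k$
\[
(kv)^{1/(n+1)}\le C\big(w(P)+w(Q)\big).
\]
\end{propos}

\begin{proof}
Let $Z^\circ$ be the part of $Z\setminus\partial$ over $X_{\rm reg}\times X_{\rm reg}$. It is a principal $\bc^*$-bundle. Since $\psi_1-\psi_2$ is trivial on the diagonal, the diagonal lifts to a subvariety $\Sigma\cong X_{\rm reg}$ of $Z^\circ$. The conormal bundle of $\Sigma$ has a filtration with quotients $\Omega_X$ and $\bigo$, and $Q|_\Sigma=2P$.

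Put $V=H^0(Z,mQ)$ and $N=\dim V$, with $m$ large. By Lemma~\ref{tensors}, vanishing to order $j$ along $\Sigma$ imposes at most $2j^{n+1}(2m)^nv$ conditions on $V$. By (\ref{volQ}), $N\asymp kv^2m^{2n+1}$. So for some
\[
j\asymp m\,(kv)^{1/(n+1)},
\]
at least half the members of a suitable basis of $V$ vanish to order $j$ along $\Sigma$.

Consider the Wronskian ${\mathcal W}$ of $V$ on $Z^\circ$. It has $M\le Nm\,w(Q)$. By (\ref{minor}), it vanishes along $\Sigma$ to order at least $Nj/2-M$.

The $\bc^*$-weights in (\ref{sections}) sum to zero, so ${\mathcal W}$ is $\bc^*$-invariant. It therefore descends to a section of ${\mathcal A}^{\otimes M}\otimes\bigo(Nm(P_1+P_2))$ on $X_{\rm reg}\times X_{\rm reg}$. Here ${\mathcal A}$ is the bundle of invariant one-forms, an extension of $\bigo$ by $\Omega_{X\times X}$. The descended section vanishes along the diagonal to order at least $Nj/2-M$.

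Restrict it to $X_{\rm reg}\times\{y\}$ for very general $y$. There ${\mathcal A}$ has a filtration whose quotients are $\Omega_X$ and trivial bundles. Taking a leading term gives a nonzero section of $\Omega_X^{\otimes M'}\otimes\bigo(NmP)$, with $M'\le M$, of order at least $Nj/2-M$ at $y$. By Lemma~\ref{tensors},
\[
Nj/2-M\le Nm\,w(P)+(n-1)M.
\]
Hence $j/2m\le w(P)+n\,w(Q)$, as required.
\end{proof}

\section{Finiteness results}

We can now identify the rational points of the movable cone. For the sake of the induction, we allow all terminal varieties with numerically trivial canonical class.

\begin{theorem}\label{movable}
Let $X$ be a projective $\bq$-factorial terminal variety with $K_X\equiv0$. Every rational class in $\mov(X)$ is effective, and is represented by a semiample divisor on a minimal model of $X$. Equivalently,
\[
\mov(X)^+=\mov(X)\cap\eff(X).
\]
\end{theorem}

\begin{proof}
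By Theorem~\ref{gmm}, it is enough to show that a movable Cartier divisor $\psi$ is numerically equivalent to an effective $\bq$-divisor. We use induction on $n=\dim X$, and take small $\bq$-factorializations when needed.

By \cite{HP,GGK}, a quasi-\'etale cover of $X$ is the product of an abelian variety and of terminal varieties with trivial canonical class, irregularity zero and stable tangent sheaf. The pullback of $\psi$ is a sum of movable classes from the factors. The theorem is classical for abelian varieties, and numerical effectivity descends under finite maps. So we may assume that $X$ is a Calabi--Yau variety, and that $\psi$ is neither big nor numerically trivial.

\medskip\noindent
{\it Step 1. There is a nonzero mobile divisor $G$ on $X$ such that $G+\psi$ is not big.}

We use $P$, $Q$ and $v$ from Section~3 and let $k\to\infty$. If $v/w(P)^n$ tends to zero along a subsequence, Proposition~\ref{exact} gives $G$, since $X$ is not uniruled. So put $\sigma=v^{1/n}$ and assume that $w(P)=O(\sigma)$.

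As $\psi$ is not big, $\tau=k/\sigma$ tends to infinity. By Proposition~\ref{diagonal} and (\ref{volQ}),
\begin{equation}\label{compare}
w(Q)\ge c\,\sigma\tau^{1/(n+1)},\qquad \vol(Q)^{1/(2n+1)}\asymp\sigma\tau^{1/(2n+1)}
\end{equation}
for large $k$, with $c>0$ fixed. Hence $\vol(Q)/w(Q)^{2n+1}\to0$, and Proposition~\ref{exact} applies to $Z$.

Suppose that $\Gamma$ is uniruled. Since $X\times X$ is not uniruled, the transform of $\Gamma$ in $Z$ is a union of fibres of $Z\to X\times X$. Decompose the section in part 1 of Lemma~\ref{gap} according to (\ref{sections}). Every component vanishes, at a general point of $X\times X$, to at least the order given there. A nonzero component has order at most $w(mP+a\psi)+w(mP-a\psi)\le3m\,w(P)$ at such a point. Thus $w(Q)=O(\sigma)$, contradicting (\ref{compare}).

So $\Gamma$ is not uniruled. We obtain a mobile divisor $G_Z$ on $Z$ which is not big and has degree $l>0$ on the fibres of $Z\to X\times X$. For suitable Weil divisors $A$ and $A'$ on $X$,
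\[
H^0(Z,mG_Z)=\bigoplus_{a=0}^{ml}H^0(X,mA+a\psi)\otimes H^0(X,mA'+(ml-a)\psi).
\]
Neither component of $\partial$ is fixed in $|G_Z|$. So $A$, $A+l\psi$, $A'$ and $A'+l\psi$ all have sections. If $2A+l\psi$ and $2A'+l\psi$ were both big, then $G_Z$ would be big. Therefore one of them is an effective divisor $D$ which is not big and satisfies $\psi\preceq D$.

If $\kappa(D)=0$, then $D$ has numerical dimension zero, and so has $\psi$. This is impossible for a nonzero movable class. So we may take $G$ to be the mobile part of a multiple of $D$.

\medskip\noindent
{\it Step 2. Descent to the base.}

Choose $G$ as in Step 1 with the largest possible Iitaka dimension. After passing to a minimal model of $X$, it defines a fibration $f:X\to T$. Let $F$ be the geometric generic fibre. The restriction $\psi|_F$ is movable. It is not big, since otherwise $G+\psi$ would be big.

By induction, $\psi|_F$ is numerically equivalent to an effective $\bq$-divisor. Averaging its Galois conjugates and taking the closure, we get an effective $\bq$-divisor $D$ on $X$ with $D|_F\equiv\psi|_F$.

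Suppose that $\kappa(D|_F)>0$. For sufficiently ample $A$ on $T$, the mobile part $G'$ of a large multiple of $D+f^*A$ has Iitaka dimension greater than $\dim T$. But $G'+\psi$ is not big, because its restriction to $F$ is dominated by a multiple of $\psi|_F$. This contradicts the choice of $G$.

Hence $\kappa(D|_F)=0$, and $\psi$ has numerical dimension zero on the general fibre. Lemma~\ref{descent} finishes the proof.
\end{proof}

For nef classes this is a case of OpenAI's numerical semiampleness theorem \cite{O2}. A movable class could a priori lie at an accumulation point of the nef cones of infinitely many models, without being nef on any of them. Theorem~\ref{movable} excludes this for rational classes. It shows in particular that the formulations of Morrison and Kawamata concern the same cone.

We turn to the faces of that cone. The relative conjecture of \cite{Ka} deals with classes modulo those coming from the base of a fibration. The next theorem deals with the vertical classes themselves, and with transformations of the total space.

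\begin{theorem}\label{faces}
Let $f:X\to T$ be a fibration of a Calabi--Yau variety. Let $\Phi$ be the face of $\eff(X)$ spanned by the prime divisors that do not dominate $T$.
\begin{enumerate}
\item The stabilizer of $\Phi$ in $\bir(X)$ acts on $\Phi$ and on $\Phi\cap\mov(X)$ with rational polyhedral fundamental domains.
\item The stabilizer of $\Phi$ in $\aut(X)$ acts on $\Phi\cap\nef(X)$ with a rational polyhedral fundamental domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma$ be the class of a general complete intersection curve in a general fibre. Such curves avoid the singular locus and form a covering family. So $\gamma$ is integral on $\Lambda$ and nonnegative on pseudoeffective classes, and $\eps(L)\le\gamma\cdot L$ for big $L$.

A rational pseudoeffective class killed by $\gamma$ is numerically trivial on the general fibre. By Lemma~\ref{descent} it is effective, and therefore vertical. Thus $\Phi$ is spanned by exactly these classes. In particular $\gamma$ determines $\Phi$ and its linear span $V$.

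Fix an ample class $H\in\Lambda$, and put
\[
S=(H+V)\cap\bigc(X)\cap\Lambda.
\]
Let $C$ be the interior, in $\br H+V$, of the cone spanned by $S$. Let ${\mathcal G}\subset\bir(X)$ be the subgroup preserving $\gamma$ and $S$.

We first check that
\begin{equation}\label{cplus}
C^+\cap V=\Phi,\qquad C^+\subset\eff(X).
\end{equation}
The first equality holds because $S+(\Phi\cap\Lambda)\subset S$, and because the rational pseudoeffective classes of $V$ lie in $\Phi$. For the second, let $\alpha\in\overline C\cap(H+V)$. It is a limit of convex combinations of points of $S$. In these combinations, the points of $H$-degree at most $3\,\alpha\cdot H^{n-1}$ eventually have total weight at least $1/2$. There are only finitely many such points. So $\alpha$ dominates a positive multiple of one of them, and $\alpha$ is big.

Let $\xi$ be a functional in the open dual cone of $C$. It attains its minimum on $S$ at some point $e$. We claim that $e$ is $b$-reduced for $b=\gamma\cdot H+1$. Suppose that $bK\preceq e$, with $K\in\Lambda$ nonzero and pseudoeffective. Since $\gamma\cdot e=b-1$, the integer $\gamma\cdot K$ is zero, so $K\in\Phi$. Also $e-K\succeq(1-1/b)e$ is big. Thus $e-K\in S$ and $\xi(e-K)<\xi(e)$, a contradiction.

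By Proposition~\ref{finite}, these minimizers lie in finitely many $\bir(X)$-orbits. If $e=ge_0$, then $g^{-1}\gamma$ is integral, nonnegative on the big cone, and has degree $b-1$ on the big class $e_0$. This leaves finitely many choices for $g^{-1}\gamma$. Moreover, a transformation which fixes $\gamma$ and sends one point of $S$ into $S$ belongs to ${\mathcal G}$. So the minimizers form finitely many ${\mathcal G}$-orbits.

For each $e\in S$, the cone
\[
\{\xi:\ \xi(e)\ge0,\ \ \xi(e'-e)\ge0\text{ for all }e'\in S\}
\]
lies in the closed dual cone of $C$. It is rational polyhedral, by Lemma~\ref{lattice} applied to $(\bigc(X)-e)\cap V$. We have shown that finitely many ${\mathcal G}$-orbits of such cones cover the open dual cone. By Theorem~\ref{loo},
\[
C^+={\mathcal G}\Pi
\]
for a rational polyhedral cone $\Pi$.

By (\ref{cplus}), $\Pi\subset\eff(X)$, and the ${\mathcal G}$-translates of $\Pi\cap V$ cover $\Phi$. The translates of the rational polyhedral cone $\Pi\cap V\cap\mov(X)$ cover $\Phi\cap\mov(X)$. Theorem~\ref{loo} now gives 1.

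For 2, note that $\Pi$ meets only finitely many of the cones $g^{-1}\amp(X)$ with $g\in{\mathcal G}$. Let $g_1,\dots,g_t$ represent them. Put
\[
\Pi'=\sum_i\big(g_i\Pi\cap\nef(X)\big),\qquad {\mathcal G}'={\mathcal G}\cap\aut(X).
\]
The cone $\Pi'$ is rational polyhedral. If an ample class lies in $g\Pi$, then $gg_i^{-1}$ preserves $\amp(X)$ for some $i$, so it is an automorphism. Hence ${\mathcal G}'\Pi'$ contains the nonempty open cone $C\cap\amp(X)$. By Theorem~\ref{loo},
\[
{\mathcal G}'\Pi'=(C\cap\amp(X))^+=C^+\cap\nef(X).
\]
Intersecting with $V$ gives ${\mathcal G}'(\Pi'\cap V)=\Phi\cap\nef(X)$. A last application of Theorem~\ref{loo} proves 2.
\end{proof}

By Theorem~\ref{movable}, every nonzero class of $\mov(X)^+$ which is not big lies in such a face $\Phi$, for some minimal model of $X$. So the two theorems account for the whole non-big rational boundary of the movable cone. Intersecting $\Phi\cap\nef(X)$ with $f^*N^1(T)_\br$ gives a special case:

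\begin{corollary}
If a Calabi--Yau variety has finite automorphism group, then the base of each of its fibrations has a rational polyhedral nef cone.
\end{corollary}

The proof of Theorem~\ref{faces} also gives an analogue for fibrations of Szendr\H oi's result on polarizations.

\begin{corollary}
Fix a Calabi--Yau variety $X$ and a number $\kappa$. Consider the fibrations $X'\to T$ of minimal models of $X$ which have a relatively ample Weil divisor of volume at most $\kappa$ on the general fibre. The subfields $\bc(T)\subset\bc(X)$ form finitely many $\bir(X)$-orbits.
\end{corollary}

\begin{proof}
Add a pullback from $T$ to make the given divisor $H$ ample. By Theorem~\ref{birkar}, we can choose $\gamma$ as above with $\gamma\cdot H$ bounded. The minimizers $e$ are then $b$-reduced for a bounded $b$, and $\eps(e)\le\gamma\cdot e$ is bounded. As before, the pairs $(e,\gamma)$ form finitely many orbits. The class $\gamma$ determines $\Phi$, and $\Phi$ determines $\bc(T)$.
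\end{proof}

Call a big class in $\Lambda$ {\it indecomposable} if it is not the sum of a big class and a nonzero pseudoeffective class, both in $\Lambda$. Such a class is $b$-reduced for every $b>1$.

\begin{corollary}\label{bounded}
Suppose that a Calabi--Yau variety of dimension $n$ has a big Weil divisor $L$ with $\eps(L)\le\kappa$. Then it has a big Weil divisor $L_0\preceq L$ with
\[
\vol(L_0)\le\big((n+1)(\kappa+n^2)\big)^n.
\]
For fixed $n$ and $\kappa$, these varieties are birationally bounded.
\end{corollary}

\begin{proof}
Among the big classes of $\Lambda$ dominated by $L$, take one, $L_0$, of least degree with respect to an ample divisor. It is indecomposable, and $\eps(L_0)\le\kappa$. Theorem~\ref{split} gives the bound on its volume. Now apply Theorem~\ref{birkar} to its ample model.
\end{proof}

The hypothesis holds with $\kappa=1$ for an elliptic fibration with a rational section. Birational boundedness in that case is due to Birkar, Di Cerbo and Svaldi \cite{BDS}. Other fibrations are treated by Jiao \cite{Ji} and in \cite{EFGMS}; the latter work needs no bound on the polarization of the fibres. Corollary~\ref{bounded} assumes no fibration, and its bound on the volume is explicit.

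Finally, we state what is missing in the interior.

\begin{corollary}\label{criterion}
For a Calabi--Yau variety $X$, the group $\bir(X)$ acts on $\bigc(X)^+$ with a rational polyhedral fundamental domain if and only if $\eps$ is bounded on the indecomposable classes.
\end{corollary}

\begin{proof}
Suppose that $\eps$ is bounded on these classes. By Proposition~\ref{finite} they form finitely many orbits. A functional in the open dual of the big cone attains its minimum on $\bigc(X)\cap\Lambda$ at one of them. Lemma~\ref{lattice} and Theorem~\ref{loo} give the fundamental domain, as in the proof of Theorem~\ref{faces}.

Conversely, let $e_1,\dots,e_t$ generate the monoid of lattice points in a fundamental domain. If $L=\sum a_ie_i$ is big and some $a_i\ge2$, then $L-e_i\succeq L/2$ is big. So the domain contains only finitely many indecomposable classes.
\end{proof}

We do not know how to prove this bound. Theorem~\ref{split} gives no information about a divisor of large volume whose Seshadri constant is close to the largest possible value, $\vol(L)^{1/n}$.

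\end{document}
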